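\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\operatorname{Sp}_K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\HTT}{\operatorname{HTT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{Linear Subtrees in Free Group Algebras: Sharp Length Bounds and the Complexity of Exposure Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
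Let $F$ be a free group of finite rank and $K$ a field. For every well-order on $F$ in which proper prefixes come first, Seidel attached to each right ideal $I\leq K[F]$ a minimal Schreier transversal, a free basis and a Gr\"obner basis. He proved that they are computable when $I$ is finitely generated, with no bound on their size or on the running time.

Suppose that $I$ is generated by elements supported on a prefix-closed set of $N$ words. We prove that, whatever the order, these structures are described by words of length at most $N-\rk I$, and that this bound is sharp. As a consequence the order need not be a well-order, although this hypothesis is necessary for treating all ideals. For suffix-invariant orders such as shortlex, we compute the three structures, in compressed form, with $O(N^3)$ field operations and $O(N\log N)$ comparisons. Compression is unavoidable: for every order, the expanded basis can have exponential size. For general orders, the number of comparisons needed is $2^{\Theta(N)}$.

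The proofs use a linear analogue of a subtree of the Cayley tree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be the free group on a finite set $S$ of size $r$, let $K$ be a field, and write $\A=K[F]$. Right ideals of $\A$ are free modules of well-defined rank, by Cohn \cite{Cohn} and Lewin \cite{Lewin}. Lewin obtained a basis of a right ideal $I$ from a \emph{Schreier transversal}, that is, a prefix-closed set $T\subseteq F$ whose words form a $K$-basis of $\A/I$. Rosenmann \cite{Rosenmann} turned this into an algorithm producing a free basis and a Gr\"obner basis for the shortlex order; see also Madlener and Reinert \cite{MR}.

Seidel \cite{Seidel} extended the theory to \emph{exposure orders}, the well-orders $\prec$ on $F$ in which each word exceeds its proper prefixes. He constructed a minimal Schreier transversal $T_{I,\prec}$, an exposure basis $B_{I,\prec}$ and a Gr\"obner basis $B^{\gr}_{I,\prec}\supseteq B_{I,\prec}$, and gave algorithms for them when $I$ is finitely generated \cite[Theorems 1.2--1.7]{Seidel}. These algorithms halt because a certain quantity descends in a well-ordered set. Such an argument does not say how large the output is, how long the computation takes, or whether the well-ordering is needed. We answer these three questions.

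We say that $I$ is \emph{generated on $P$} if $P$ is a finite nonempty prefix-closed set and $I$ has generators supported on $P$. The size of the input is measured by $N=|P|$, which can be taken to be at most one more than the total length of the words in the generators.

\subsection{A Sharp Length Bound}

A prefix-closed set $T$ is determined by its set $\partial T$ of \emph{prefix-neighbors}, the words outside $T$ all of whose proper prefixes are in $T$. A general exposure order may prefer arbitrarily long words to short ones, and reductions may lengthen words. Nevertheless, one bound serves all orders.

\begin{thm}\label{thm:length}
Let $0\neq I\lneqq\A$ be a right ideal of rank $\rho$, generated on a set of $N$ words. For every exposure order $\prec$, the words of $\partial T_{I,\prec}$ and the words occurring in $B^{\gr}_{I,\prec}$ have length at most $N-\rho$. Each element of $B^{\gr}_{I,\prec}$ has at most $2^{N-\rho}$ terms.

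For every pair $(N,\rho)$ that occurs, the length $N-\rho$ is attained by some ideal and order.
\end{thm}

An ideal of a commutative polynomial ring has finitely many reduced Gr\"obner bases (see Mora and Robbiano \cite{MoraRobbiano}). We obtain a quantitative counterpart.

\begin{cor}\label{cor:finite}
As $\prec$ ranges over all exposure orders, the triple $(T_{I,\prec},B_{I,\prec},B^{\gr}_{I,\prec})$ takes at most $(2r+1)^{N^2/2}$ values. The same number bounds the number of Schreier transversals of $I$.
\end{cor}

\subsection{Orders That Are Not Well-Orders}

By a \emph{prefix order} we mean any total order on $F$ in which each word exceeds its proper prefixes. For $r\geq2$, the dictionary order is a prefix order and is not a well-order. The next result determines the role of well-ordering in \cite{Seidel}.

\begin{thm}\label{thm:orders}
Let $\prec$ be a prefix order.
\begin{enumerate}
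\item For $I$ as in Theorem \ref{thm:length}, all the minima defining $T_{I,\prec}$, $B_{I,\prec}$ and $B^{\gr}_{I,\prec}$ exist. The resulting structures equal those of any exposure order that agrees with $\prec$ on the words of length at most $N-\rho$.
\item Every right ideal has a minimal Schreier transversal with respect to $\prec$ if and only if $\prec$ is a well-order.
\end{enumerate}
\end{thm}

\subsection{Algorithmic Results}

Exposure bases can have exponentially many terms, so an efficient algorithm must describe them succinctly. We use a variant of Nisan's algebraic branching programs \cite{Nisan}.

\begin{defn}
\textbf{(Compressed Form)} A \emph{program} is a sequence $u_0=1,u_1,\dots,u_t\in\A$ given by
\[
u_i=\Big(\sum_{j<i}\lambda_{ij}u_j\Big)c_i,\qquad \lambda_{ij}\in K,\quad c_i\in S\cup S^{-1},
\]
where $\lambda_{ij}=0$ whenever $j\geq1$ and $c_j=c_i^{-1}$. An element is in \emph{compressed form} if it is given as a $K$-linear combination of the terms of a program. A \emph{head term query} asks for the $\prec$-largest word in the support of a nonzero element in compressed form.
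\end{defn}

Following \cite{Seidel}, an exposure order is \emph{suffix-invariant} if $u\prec u'$ implies $uv\prec u'v$ whenever $u'v$ is formed without cancellation. Shortlex is an example.

\begin{thm}\label{thm:algorithm}
Let $\prec$ be a prefix order and $P$ a prefix-closed set of $N$ words. There is an algorithm which, given generators of a right ideal $I$ and an element $f$, all supported on $P$, decides whether $I$ is $0$ or $\A$, and otherwise computes:
\begin{itemize}
\item the list of words $\partial T_{I,\prec}$;
\item $B_{I,\prec}$, $B^{\gr}_{I,\prec}$ and the remainder of $f$ modulo $T_{I,\prec}$, in compressed form, using one program with fewer than $2N$ terms;
\item in expanded form, the quotients in the division of $f$ by $B^{\gr}_{I,\prec}$, and the coordinates in the basis $B_{I,\prec}$ of the elements of $B^{\gr}_{I,\prec}$ and, if $f\in I$, of $f$.
\end{itemize}
It uses $O(N^4)$ field operations, $O(N\log N)$ comparisons, and fewer than $2N$ head term queries, each of which can be answered with at most $2^N$ comparisons. If $\prec$ is suffix-invariant, it uses $O(N^3)$ field operations, $O(N\log N)$ comparisons and no queries.
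\end{thm}

Seidel, Ernst-West and Puder \cite{SEP} showed that one can decide whether $f\in I$ is \emph{primitive}, meaning that it belongs to a basis of $I$. Theorem \ref{thm:algorithm} makes this efficient.

\begin{cor}\label{cor:primitive}
Given generators of $I$ and an element $f$, polynomially many field operations suffice to compute $\rk I$, to decide whether $f\in I$, and to decide whether $f$ is primitive in $I$.
\end{cor}

\subsection{Lower Bounds}

One would like Theorem \ref{thm:algorithm} to hold with expanded output and without queries. Neither improvement is possible.

\begin{thm}\label{thm:lower}
Let $r\geq2$. The following hold for ideals generated on $N$ words, as $N\to\infty$.
\begin{enumerate}
\item For every prefix order, some ideal has an exposure basis involving $2^{\Omega(N)}$ distinct words.
\item A deterministic algorithm that accesses an exposure order through comparisons needs $2^{\Omega(N)}$ of them, in the worst case, to compute $\partial T_{I,\prec}$. For a certain fixed exposure order with polynomial-time comparisons, computing $\partial T_{I,\prec}$ is NP-hard.
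\item Some ideal has $2^{\Omega(N^2)}$ Schreier transversals.
\item If $K$ is infinite, there is an ideal $I$ such that, for all prefix orders $\prec$ at once, the words occurring in $B_{I,\prec}$ have total length $2^{\Omega(\sqrt{N/\log N})}$.
\end{enumerate}
\end{thm}

The counts in the first three parts match our upper bounds, up to the constant in the exponent. By part (1), every algorithm that writes out Rosenmann's shortlex basis takes exponential time in the worst case. By part (2), suffix-invariance, which \cite{Seidel} shows to be unnecessary for computability, makes an exponential difference in complexity. We do not know whether the exponent in part (4) is optimal, or whether that part holds over a fixed finite field.

\subsection{Notation and Scope}

Ideals are right ideals, words are reduced, and \emph{letters} are elements of $S\cup S^{-1}$. The empty word is written $e$ or $1$. We write $[w]f$ for the coefficient of $w$ in $f$, and $\Sp(X)$ for the span of $X$. The \emph{length} of $f\neq0$ is the largest length of a word in $\supp(f)$. Implied constants may depend on $r$. A list of generators supported on $P$ is assumed to have at most $|P|$ members, since a longer list is linearly dependent.

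Field operations include testing for zero. Over a finite field, polynomially many field operations take polynomial time. Remark \ref{rem:rationals} treats $K=\mathbb{Q}$.

\subsection{Paper Organization}

Section \ref{sec:prelim} states what we use from \cite{Seidel} and introduces linear subtrees. Section \ref{sec:size} proves Theorem \ref{thm:length}, Corollary \ref{cor:finite} and Theorem \ref{thm:orders}. Section \ref{sec:alg} proves Theorem \ref{thm:algorithm} and Corollary \ref{cor:primitive}, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

\section{Preliminary Concepts}\label{sec:prelim}

\subsection{The Minimal Structures}

Fix a prefix order $\prec$. The \emph{head term} $\HT(f)$ of $f\neq0$ is the largest word in its support, and $f$ is \emph{monic} if this word has coefficient $1$. For $f\notin K$, the last letter of $\HT(f)$ is denoted $\HTT(f)$. For distinct sets of words, $X\prec_{\min}Y$ means that $\min(X\triangle Y)$ exists and lies in $X$. For distinct finite sets, $X\prec_{\max}Y$ means that $\max(X\triangle Y)\in Y$.

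A Schreier transversal $T$ of $I$ defines the projection $\phi:\A\to\Sp(T)$ with kernel $I$. We call $\phi(f)$ the \emph{remainder} of $f$, and put
\[
q_w=w-\phi(w)\qquad(w\in\partial T).
\]
The \emph{minimal Schreier transversal} $T_I$ is the $\prec_{\min}$-least one, and its projection is $\phi_I$.

Let $I\lneqq\A$ be finitely generated. Define $f_0,f_1,\dots$ recursively, writing $I_j$ for the ideal generated by $f_0,\dots,f_{j-1}$. As long as $I_j\neq I$, the \emph{first} $f_j$ is the monic element of $I\cap\Sp(T_{I_j})$ with $\prec_{\max}$-least support. Put $b_j=\HTT(f_j)$. The \emph{second} $s_j$ is the monic multiple of $\phi_{I_j}(f_jb_j^{-1})$. The firsts form $B_I$, and together with the seconds they form $B_I^{\gr}$.

\begin{thm}[{\cite[Theorems 1.2--1.6 and Sections 3.1--3.7]{Seidel}}]\label{thm:seidel}
Let $\prec$ be an exposure order.
\begin{enumerate}
\item Every ideal has a minimal Schreier transversal. It is the only Schreier transversal $T$ with $\HT(q_w)=w$ for all $w\in\partial T$. Every Schreier transversal is minimal for some exposure order.
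\end{enumerate}
Now let $I\lneqq\A$ have finite rank $\rho$, and let $T=T_I$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The firsts $f_0,\dots,f_{\rho-1}$ form a basis of $I$, and $f_j=q_w$ for $w=\min(T_{I_j}\triangle T)$.
\item For each $j\leq\rho$, the head terms of the $f_i$ and $s_i$ with $i<j$ are distinct and form $\partial T_{I_j}$. Each $q\in B_I^{\gr}$ is supported on $T\cup T\cdot\HTT(q)$.
\item Each $f\in\A$ is uniquely of the form $\phi_I(f)+\sum_{q\in B_I^{\gr}}qg_q$, where no word of the \emph{quotient} $g_q$ begins with $\HTT(q)^{-1}$.
\end{enumerate}
\end{thm}

In particular, every Schreier transversal of such an ideal has $2\rho$ prefix-neighbors. We also use two classical facts. First, a prefix-closed set that is linearly independent modulo $I$ extends to a Schreier transversal \cite[Lemma 1]{Lewin}. Second, for $H\leq F$, the ideal $I_H$ generated by $\{h-1:h\in H\}$ has rank $\rk H$ and satisfies $\A/I_H=K[H\backslash F]$. Its Schreier transversals therefore correspond to the spanning trees of the Schreier graph of $H$.

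Given finitely many monic elements with distinct head terms, we \emph{clear} these head terms from $f$ by subtracting $K$-multiples of the elements, in decreasing order of head terms, until none of the head terms lies in the support.

In the setting of Theorem \ref{thm:seidel}(2), put
\[
Z=I\cap\Sp(T\cup\partial T),\qquad Z_b=I\cap\Sp(T\cup Tb)\quad\text{for each letter }b.
\]
The $q_w$ form a basis of $Z$, and those with $w$ ending in $b$ form a basis of $Z_b$. Clearly $Z_bb^{-1}=Z_{b^{-1}}$. The whole recursion takes place inside $Z$:

\begin{lem}\label{lem:recursion}
Let $j<\rho$, and let $E_j$ be the set of head terms of the $f_i,s_i$ with $i<j$. Then $f_j=q_w$ for $w=\min(\partial T\setminus E_j)$. Moreover, $s_j$ is obtained by clearing $E_j$ from $f_jb_j^{-1}$ with these $f_i,s_i$, and making the result monic.
\end{lem}

\begin{proof}
The set $T_{I_j}$ consists of the words with no prefix in $E_j\subseteq\partial T$. So $T_{I_j}\triangle T$ consists of the words with a prefix in $\partial T\setminus E_j$, which gives $f_j$. Clearing $E_j$ from an element of $Z$ preserves its $I_j$-coset and leaves an element supported on $T\cup(\partial T\setminus E_j)\subseteq T_{I_j}$. Hence it computes $\phi_{I_j}$.
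\end{proof}

\subsection{Linear Subtrees}

For a letter $c$, let $\pi_cf$ be the part of $f$ supported on words ending in $c$. Let $D_cf=(\pi_cf)c^{-1}$ be the result of deleting this last letter. Thus
\[
f=[e]f+\sum_c(D_cf)c.
\]

\begin{defn}
\textbf{(Linear Subtree)} A $K$-subspace of $\A$ is a \emph{linear subtree} if it contains $1$ and is invariant under all the maps $\pi_c$ and $D_c$.
\end{defn}

The span of a nonempty prefix-closed set is a linear subtree. Intersections and increasing unions of linear subtrees are linear subtrees. The notion is close to that of a stable subspace in the theory of rational series \cite{BR}.

\begin{lem}\label{lem:subtree}
Let $X$ be a linear subtree.
\begin{enumerate}
\item For $f\in X$ and a letter $b$, the space $X+Kfb$ is a linear subtree.
\item If $\dim X=n<\infty$, then at most $2^{n-1}$ words occur in elements of $X$, and all have length at most $n-1$.
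\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p=f-\pi_{b^{-1}}f\in X$. Then $fb=D_{b^{-1}}f+pb$, so $X+Kfb=X+Kpb$. There is no cancellation in $pb$. Hence $\pi_b(pb)=pb$ and $D_b(pb)=p$, while $\pi_c$ and $D_c$ annihilate $pb$ for $c\neq b$.

(2) Let $X'\subsetneq X$ be a linear subtree, and choose $f\in X\setminus X'$ of least length. Some $\pi_cf$ lies outside $X'$, while $D_cf\in X'$ by minimality. Adjoining $\pi_cf=(D_cf)c$ to $X'$ gives a linear subtree of $X$. This step at most doubles the number of words that occur, and increases their maximal length by at most one. Starting from $K\cdot1$, we reach $X$ in $n-1$ steps.
\end{proof}

The next proposition underlies all our upper bounds. It is a linear version of the fact that the preimage of a Stallings core graph in the Cayley tree is connected.

\begin{prop}\label{prop:key}
If $I$ is generated on $P$, then $\Sp(P)+I$ is a linear subtree.
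\end{prop}

\begin{proof}
The ideal is spanned by the elements $gw$, where $w\in F$ and $g$ runs over finitely many generators supported on $P$. Adjoin them to $\Sp(P)$ one at a time, in order of increasing $|w|$. Each new element is an earlier one multiplied by a letter, so Lemma \ref{lem:subtree}(1) applies at every step.
\end{proof}

\section{The Size of the Minimal Structures}\label{sec:size}

\subsection{The Length Bound}\label{sec:length}

Let $0\neq I\lneqq\A$ have rank $\rho$ and be generated on $P$, with $|P|=N$. Fix an exposure order, and write $T=T_I$ and $\phi=\phi_I$. Define
\[
C=\Sp(P)+I,\qquad W=C\cap\Sp(T),\qquad U=C\cap\Sp(T\cup\partial T).
\]
By Proposition \ref{prop:key}, all three are linear subtrees. Since $I\subseteq C$, we have $W=\phi(\Sp(P))\cong C/I$ and $U=W\oplus Z$. Deleting the last letter of a word of $T\cup\partial T$ gives a word of $T$, so
\begin{equation}\label{eq:DU}
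D_cU\subseteq W\qquad\text{for every letter }c.
\end{equation}
Put $n=\dim W$. A $K$-basis of $I\cap\Sp(P)$ generates $I$. It thus has at least $\rho$ elements, as one sees by tensoring $I\cong\A^\rho$ with the trivial module $K$. Therefore
\begin{equation}\label{eq:dim}
n=N-\dim(I\cap\Sp(P))\leq N-\rho,\qquad \dim U=n+2\rho<2N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:length}]
By Lemma \ref{lem:subtree}(2), elements of $W$ have length at most $n-1$. By \eqref{eq:DU}, elements of $U$ have length at most $n\leq N-\rho$. This covers $B_I^{\gr}$ and all the $q_w$, and hence $\partial T$. If $q\in B_I^{\gr}$ and $b=\HTT(q)$, then $q=(q-\pi_bq)+(D_bq)b\in W+Wb$. So $q$ has at most $2^n$ terms.

For sharpness, we first find which pairs $(N,\rho)$ can occur. The map $D_c$ embeds $\pi_cU$ into $W\cap\ker\pi_{c^{-1}}$, and $\sum_c\dim\pi_cW=n-1$. Hence
\[
n+2\rho=1+\sum_c\dim\pi_cU\leq1+2rn-(n-1).
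\]
With $\ell=N-\rho\geq n\geq1$, this gives $\rho-1\leq(r-1)\ell$.

Fix $x\in S$. We may thus choose $\rho-1$ distinct pairs $(i,s)$ with $0\leq i<\ell$ and $s\in S\setminus\{x\}$. The elements $x^\ell-1$ and $x^is-x^i$ are supported on a prefix-closed set of $\ell+\rho=N$ words. They generate $I_H$, where the core graph of $H$ is an $x$-cycle of length $\ell$ with $\rho-1$ loops attached. This ideal has rank $\rho$. A spanning tree containing the path $e,x,\dots,x^{\ell-1}$ gives a Schreier transversal with prefix-neighbor $x^\ell$, and this transversal is minimal for some exposure order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The set $\partial T$ determines $T$ and the $q_w$. The head term of a nonzero element of $Z$ is the largest word of $\partial T$ in its support. So, by Lemma \ref{lem:recursion}, the triple is determined by the increasing list of the $2\rho$ words of $\partial T$. There are at most $(2r+1)^{2\rho(N-\rho)}\leq(2r+1)^{N^2/2}$ such lists. The last assertion follows from Theorem \ref{thm:seidel}(1).
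\end{proof}

\subsection{The Role of Well-Ordering}

\begin{lem}\label{lem:criterion}
Let $\prec$ be a prefix order, and let $T$ be a Schreier transversal of a finitely generated proper ideal. If $\HT(q_w)=w$ for all $w\in\partial T$, then $T$ is the minimal Schreier transversal.
\end{lem}

\begin{proof}
Let $T'\neq T$ be another Schreier transversal. Every word of $T\triangle T'$ has a prefix in its finite subset $(\partial T\cap T')\cup(\partial T'\cap T)$. So $w=\min(T\triangle T')$ exists and lies in this subset. Suppose that $w\in\partial T\cap T'$. The other words of $q_w$ lie in $T$ and are smaller than $w$, so they lie in $T'$. Then $q_w$ is supported on $T'$, which is impossible. Hence $w\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
(1) Let $\prec'$ be an exposure order agreeing with $\prec$ on the words of length at most $N-\rho$. For instance, list these words according to $\prec$, and then all others according to shortlex. Form $T$, $Z$, $f_j$, $s_j$, $I_j$, $T_{I_j}$ and $E_j$ with respect to $\prec'$. By Section \ref{sec:length}, the two orders agree on all words occurring in $Z$.

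For $w\in E_j$, the element $w-\phi_{I_j}(w)$ is obtained from the member of $B_I^{\gr}$ with head term $w$ by clearing the rest of $E_j$. It lies in $Z$, so it has head term $w$ in both orders. By Lemma \ref{lem:criterion}, $T_{I_j}$ is also minimal with respect to $\prec$, for every $j\leq\rho$.

Let $j<\rho$, and let $g\in I$ be nonzero and supported on $T_{I_j}$. Some word of $g$ lies outside $T$, and so has a prefix in $\partial T\setminus E_j$. Thus $\HT_\prec(g)\succeq\HT(f_j)$. If equality holds and $g$ is monic, the same observation applied to $g-f_j$ shows that $g=f_j$. So $f_j$ is the $j$-th first with respect to $\prec$. Since $f_j$ and $s_j$ lie in $Z$, the formula for the second gives the same element in both orders.

(2) One direction is Theorem \ref{thm:seidel}(1). Suppose that $\prec$ is not a well-order. Then $r\geq2$, because for $r=1$ the group is a union of two increasing sequences. Let $L$ be the set of words $u$ for which $\{v:v\preceq u\}$ is well-ordered. It is a well-ordered initial segment containing $e$, and its complement is nonempty and has no minimum. Every word outside $L$ has a prefix in $\partial L$, so $\partial L$ has no minimum either. Choose $w_1\succ w_2\succ\cdots$ in $\partial L$, all ending in one letter $b$, and choose a letter $c\neq b^{\pm1}$.

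For each $i$, delete from the Cayley tree all words beginning with $w_{2i-1}c$ or $w_{2i}c^{-1}$, and add a $c$-edge from $w_{2i-1}$ to $w_{2i}$. The result is the Schreier graph of a subgroup $H$. The undeleted words form a Schreier transversal $T_0\supseteq L$ of $I_H$.

Suppose that $I_H$ has a minimal Schreier transversal $T$. Then $L\subseteq T$, since otherwise $\min(T\triangle T_0)$ would lie in $L\subseteq T_0$. After the subtree $L$ is contracted to a point, the only cycles of the graph are the edge-disjoint triangles through $w_{2i-1}$ and $w_{2i}$. A spanning tree containing $L$ is thus obtained by omitting one edge from each triangle, and these choices are independent. The word $w_j$ belongs to the corresponding transversal exactly when the edge from $L$ to $w_j$ is kept.

Hence there is a transversal $T'\supseteq L$ with $w_{2i}\in T\triangle T'$ for all $i$. Every word of $T\triangle T'$ has some $w_j$ as a prefix, and so exceeds $w_{2j}$. Therefore $T\triangle T'$ has no minimum, contradicting $T\prec_{\min}T'$.
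\end{proof}

\section{Algorithmic Framework}\label{sec:alg}

We keep the notation of Section \ref{sec:length}. By Theorem \ref{thm:orders}, it applies to every prefix order. We first compute the quotient $C/I$, which does not depend on the order, and then build a basis of $U$ in increasing order of head terms.

\subsection{Folding}

Call a subspace $R\subseteq\Sp(P)$ \emph{folded} if $fb\in R$ whenever $f\in R$, $b$ is a letter and $fb\in\Sp(P)$. The next lemma linearizes Stallings' foldings and his proof of M.~Hall's theorem \cite{Stallings}. Similar ideas underlie Linton's vector enumeration \cite{Linton} and the work of Rosenmann and Rosset \cite{RR}, and we claim no novelty for it.

\begin{lem}\label{lem:fold}
If $R\subseteq\Sp(P)$ is folded, then $R\A\cap\Sp(P)=R$. Consequently, $I\cap\Sp(P)$ can be computed from generators supported on $P$ with $O(N^3)$ field operations.
\end{lem}

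\begin{proof}
Let $V=\Sp(P)/R$. For $s\in S$, multiplication by $s$ maps $\Sp(P\cap Ps^{-1})$ isomorphically onto $\Sp(Ps\cap P)$, and matches their intersections with $R$. It induces an isomorphism between two subspaces of the finite-dimensional space $V$, which we extend to an automorphism of $V$. This makes $V$ a right $\A$-module. By induction on length, $(1+R)u=u+R$ for all $u\in P$. So the annihilator of $1+R$ is an ideal meeting $\Sp(P)$ exactly in $R$. This proves the first assertion.

It follows that $I\cap\Sp(P)$ is the smallest folded subspace containing the generators. To compute it, keep for each letter $b$ an echelon basis of the current subspace, with the columns outside $P\cap Pb^{-1}$ placed first. The rows with pivots in $P\cap Pb^{-1}$ span the part of the subspace supported there. Whenever such a row $g$ appears, queue $gb$ for insertion. At most $2rN$ vectors are queued in addition to the generators, and each insertion costs $O(N^2)$ operations.
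\end{proof}

In particular we can test whether $I$ is $0$ or $\A$. Applying the lemma to $P\cup\partial P$, which has $O(N)$ words, gives coordinates on $\Sp(P\cup\partial P)$ modulo $I$. This space contains $C/I$, as well as $(C/I)c$ for each letter $c$. So, given the image $\bar p\in C/I$ of $p\in C$, we can compute $\overline{pc}$ and decide whether $pc\in C$ with $O(N^2)$ operations.

\subsection{Exposing a Linear Subtree}

Let $\Lambda$ be the set of head terms of nonzero elements of $U$, so that $|\Lambda|=\dim U$. For $h\in\Lambda$, let $u_h\in U$ be the monic element with head term $h$ in which no other word of $\Lambda$ occurs. Every $g\in U$ equals $\sum_{h\in\Lambda}([h]g)\,u_h$.

We have $\partial T\subseteq\Lambda$, because $q_w\in U$. Call the remaining words of $\Lambda$ \emph{inner}. The elements $u_h$ with $h$ inner form a basis of $W$, and $u_e=1$.

\begin{lem}\label{lem:echelon}
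Let $h\in\Lambda$ end in the letter $c$.
\begin{enumerate}
\item We have $u_h=pc$, where $p$ is a linear combination of the $u_k$ with $k$ inner, $k\prec h$ and $k$ not ending in $c^{-1}$.
\item We have $h\in\partial T$ if and only if $\bar u_h=\sum_k\lambda_k\bar u_k$ for some scalars $\lambda_k$, where $k$ runs over the inner words smaller than $h$. In that case $q_h=u_h-\sum_k\lambda_ku_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $\pi_cu_h\in U$ has the same coefficients on $\Lambda$ as $u_h$, so the two are equal. Let $p=D_cu_h$, which lies in $W$ by \eqref{eq:DU}. Each word of $p$ is obtained from a word of $u_h$ by deleting a final $c$. It is therefore smaller than $h$ and does not end in $c^{-1}$. Now write $p=\sum_k([k]p)\,u_k$.

(2) For inner $h$ there is no such relation, since $W\cap I=0$. For $h\in\partial T$, the expansion of $q_h$ in the basis $(u_k)$ gives one. It is unique because the $\bar u_k$ with $k$ inner are independent.
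\end{proof}

By part (1), the $u_h$, listed in increasing order of $h$, form a program. The algorithm below finds them in this order. Its linear dependence test follows the pattern of the FGLM algorithm \cite{FGLM}. Here, however, $\A/I$ may have infinite dimension, and the candidates are compressed linear combinations instead of single monomials.

\begin{alg}\label{alg:expose}
Maintain a list $Y$ of monic elements with distinct head terms, sorted by head term. Each is either \emph{pending} or \emph{settled}. Initially $Y$ consists of the pending element $1$. Repeat the following while a pending element exists.
\begin{enumerate}
\item Take the pending element with the least head term $h$. Clear from it the head terms of the settled elements, call the result $u_h$, and declare it settled.
\item If $\bar u_h$ is a linear combination of the $\bar u_k$ with $k$ already marked inner, record $h\in\partial T$ and $q_h$ as in Lemma \ref{lem:echelon}(2), and end the round. Otherwise mark $h$ inner.
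\item For each letter $c$ such that $h$ does not end in $c^{-1}$, look for an element
\[
p=u_h+\sum_k\lambda_ku_k\quad\text{with}\quad pc\in C,
\]
where $k$ runs over the earlier inner words not ending in $c^{-1}$. If there is one, clear the head terms of $Y$ from $pc$, find the head term of the result by a query, and add its monic multiple to $Y$ as a pending element.
\end{enumerate}
\end{alg}

\begin{prop}\label{prop:expose}
Algorithm \ref{alg:expose} computes $\Lambda$ in increasing order, the program $(u_h)_{h\in\Lambda}$, the set $\partial T$ and the elements $q_w$, within the bounds of Theorem \ref{thm:algorithm}.
\end{prop}

\begin{proof}
\emph{Correctness.} At the start of a round, let $M_c$ be the space of all $p$ with $pc\in C$ that are linear combinations of the $u_k$, with $k$ marked inner and not ending in $c^{-1}$. We prove by induction that:
\begin{itemize}
\item the settled elements are the true $u_h$ for $h$ in an initial segment of $\Lambda$, and are correctly classified;
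\item $Y$ consists of $1$ together with a basis of $M_cc$ for each letter $c$.
\end{itemize}
Both hold initially. They imply $M_c\subseteq W$, and so $Y\subseteq U$.

Let $h$ be the least word of $\Lambda$ that is not yet settled. By Lemma \ref{lem:echelon}(1), $u_h$ lies in the span of $Y$. The head terms in $Y$ are distinct, so $h$ is one of them. All of them lie in $\Lambda$, so $h$ is the least pending one. Step 1 therefore produces $u_h$, and step 2 classifies it correctly by Lemma \ref{lem:echelon}(2).

If $h$ is inner, each $M_c$ grows by at most one dimension. It grows exactly when step 3 finds an element $p$, and then $p$ spans the new space over the old one. Clearing from an element of $M_cc$ subtracts only members of $Y$ that lie in $M_cc$. So the element added in step 3 is nonzero, and the second property is preserved. The algorithm thus halts exactly when all of $\Lambda$ is settled.

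\emph{Cost.} There are $|\Lambda|<2N$ rounds and $|\Lambda|-1$ queries. By Lemma \ref{lem:subtree}(2), each queried element has at most $2^{n-1}$ terms, so it can be expanded and its head term found with at most $2^N$ comparisons. Keeping $Y$ sorted takes $O(N\log N)$ comparisons.

Store an element $pc$ as the letter $c$ together with the coordinates of $p$. Steps 2 and 3 each test whether a new vector depends on earlier ones: the vector $\bar u_h$ in step 2, and $\overline{u_hc}$ modulo $C/I$ in step 3. By maintaining echelon forms, this costs $O(N^2)$ operations per round.

Clearing also costs $O(N^2)$ per round, provided we know the coefficients $[v]u_k$, where $k$ is inner and $v$ is a prefix of a head term in $Y$. We tabulate these as they are needed. If $u_k=(\sum_j\lambda_ju_j)c$, then $[v]u_k=\sum_j\lambda_j[vc^{-1}]u_j$ when $v$ ends in $c$, and $[v]u_k=0$ otherwise. So each entry costs $O(N)$ operations. If the words of $\Lambda$ have $\nu$ distinct prefixes, the total cost is $O(N^3+\nu N^2)$. The length bound gives $\nu=O(N^2)$.

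Finally, suppose that $\prec$ is suffix-invariant. Then $\HT(pc)=\HT(p)c$ for all the products above, and $\HT(p)$ is the largest $k$ for which $u_k$ appears in $p$. Hence no queries are needed. The same identity shows that $\Lambda$ is prefix-closed, so $\nu<2N$.
\end{proof}

\subsection{Firsts, Seconds and Division with Remainder}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
Apply Lemma \ref{lem:fold} and Algorithm \ref{alg:expose}. We show that the rest takes $O(N^3)$ operations and no comparisons.

Represent elements of $U$ by their coordinates in $(u_h)$. Head terms are read off from the coordinates, and the program supplies the matrices of $\pi_c$ and $D_c$. Suppose that $g$ and $gb$ both lie in $U$. Then $gb=D_{b^{-1}}g+g'$, where $g'$ is the unique element of $\pi_bU$ with $D_bg'=g-\pi_{b^{-1}}g$. After one Gaussian elimination per letter, we can therefore compute $gb$ from $g$ with $O(N^2)$ operations.

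Lemma \ref{lem:recursion} now gives the firsts and seconds. It also shows that the elements $f_j$ and $f_jb_j^{-1}$ form a $K$-basis of $Z$. Expanding the seconds in this basis gives their coordinates in $B_I$. The remainder $\phi(g)$ of any $g\in\Sp(P)$ is found by expanding $\bar g$ in the basis $\{\bar u_h:h\text{ inner}\}$ of $C/I$.

For $w\in P\setminus\{e\}$ with last letter $b$, put
\[
z_w=\phi(wb^{-1})b-\phi(w)\in Z_b,\qquad f^{(w)}=\sum_{u}([u]f)\,w^{-1}u,
\]
where $u$ runs over the words of $P$ having $w$ as a prefix. For a fixed $u$, the sum of $z_ww^{-1}u$ over the nonempty prefixes $w$ of $u$ telescopes to $u-\phi(u)$. Hence
\begin{equation}\label{eq:telescope}
f-\phi(f)=\sum_{w\in P\setminus\{e\}}z_wf^{(w)}.
\end{equation}
By Theorem \ref{thm:seidel}(3), the $q\in B_I^{\gr}$ with $\HTT(q)=b$ form a basis of $Z_b$. Expand each $z_w$ in this basis. No word of $f^{(w)}$ begins with $b^{-1}$, so collecting terms in \eqref{eq:telescope} gives the quotients of Theorem \ref{thm:seidel}(4). Expanding $z_w$ in the $f_j$ and $f_jb_j^{-1}$ instead gives the coordinates of $f-\phi(f)$ in $B_I$. The elements $f^{(w)}$ have at most $N^2$ terms altogether, so both computations take $O(N^3)$ operations.
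\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primitive}]
Theorem \ref{thm:algorithm}, applied to shortlex, gives the rank and decides membership. If $f\in I$, it also gives the coordinates of $f$ in a basis of $I$ (for $I=\A$, use the basis $\{1\}$).

An element $f\in I$ is primitive if and only if some homomorphism $I\to\A$ sends it to $1$. Indeed, the kernel of such a map is an ideal, hence free, and it is a complement of $f\A$. So $f$ is primitive if and only if its coordinates generate $\A$ as a left ideal (compare \cite{SEP}).

By \eqref{eq:telescope}, each word in the coordinates is a suffix of a word of $P$, possibly multiplied on the left by one letter. Inverting all words turns the left ideal into a right ideal generated on $O(N^2)$ words. Lemma \ref{lem:fold} decides whether it contains $1$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Fix distinct $x,y\in S$. A word is \emph{positive} if it uses only the letters $x$ and $y$.

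\subsection{Two Lemmas}

\begin{lem}\label{lem:forced}
Let $0\neq I\lneqq\A$ be finitely generated, and let $g$ belong to every linear subtree containing $I$. For any prefix order, every word of $\phi_I(g)$ is a prefix of a word occurring in $B_I$.
\end{lem}

\begin{proof}
Let $P'$ be the set of these prefixes. By Proposition \ref{prop:key}, $g\in\Sp(P')+I$. Every first has the form $w-\phi_I(w)$ with $w\in\partial T_I$. The words of $P'\setminus T_I$ are these words $w$, so $\phi_I$ maps $\Sp(P')$ into itself.
\end{proof}

Given $g_1,\dots,g_m\in\A$, call a word of $g_i$ \emph{private} if it is not a prefix of another word of $g_i$, nor of any word of $g_j$ for $j\neq i$. The following longest-word argument is similar to the one in \cite[Section 3.5]{Seidel}.

\begin{lem}\label{lem:private}
Suppose that each $g_i$ has two private words with different last letters. Then every element of $\sum_ig_i\A$ either is a $K$-linear combination of the $g_i$, or contains a word having a private word as a proper prefix.
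\end{lem}

\begin{proof}
Consider $\sum_ig_it_i$, where not all $t_i$ are scalars. Let $u\neq e$ be a longest word occurring in the $t_i$, say in $t_1$. For some private word $\alpha$ of $g_1$, there is no cancellation in $\alpha u$. Suppose that $\alpha u=vu'$ with $v\in\supp(g_j)$ and $u'\in\supp(t_j)$. Since $|u'|\leq|u|$, the word $\alpha$ is a prefix of $v$. So $j=1$, $v=\alpha$ and $u'=u$. Hence $\alpha u$ has a nonzero coefficient in the sum.
\end{proof}

\subsection{Ideals Encoding Powers of $x+y$}

Let $k\geq1$, let $d$ be a possibly empty positive word, and let $h$ be a word of length at least $|d|+k$. Let $h'=hxy$ if $h$ ends in $y^{-1}$, and $h'=hy$ otherwise. Put
\[
p_i=d(x+y)^i,\qquad a_i=h'y^ix^{-1}+h'y^ixy^{-1},\qquad G=\sum_{i=1}^k(a_i-p_i)\A.
\]
The two words of $a_i$ are private words of $a_i-p_i$. The ideal $G$ is also generated by $a_1-p_1$ and the elements $a_{i+1}-a_i(x+y)$ for $1\leq i<k$. Hence it is generated on $O(|h|)$ words.

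\begin{proof}[Proof of Theorem \ref{thm:lower}(1)--(3)]
(1) Take $d=e$, and let $h$ be the $\prec$-largest word of length at most $k$, so that $|h|=k$. By Lemma \ref{lem:private}, every nonzero element of $G$ contains a word properly extending $h$. Its head term therefore exceeds $h$. In particular $G\neq\A$, and every word of $\partial T_G$ exceeds $h$. So $T_G$ contains all words of length at most $k$, and $\phi_G(p_k)=p_k$.

The element $p_k=-(\pi_x+\pi_y)(a_k-p_k)$ lies in every linear subtree containing $G$. By Lemma \ref{lem:forced}, each of the $2^k$ positive words of length $k$ is a prefix of a word occurring in $B_G$.

(2) Let $\ell=|d|+k+1$ and $h=x^{-\ell}$. Put
\[
J=G+p_{k+1}\A=G+a_k(x+y)\A.
\]
This ideal is generated on $O(\ell)$ words. Lemma \ref{lem:private} applies to the $a_i-p_i$ together with $p_{k+1}$, all of whose words are private. It shows that the only elements of $J$ of length at most $\ell$ are the scalar multiples of $p_{k+1}$.

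Let $\prec$ be any order in which shorter words are smaller. Since $p_{k+1}$ is not supported on $T_J$, some $w\in\partial T_J$ has length at most $\ell$. For every such $w$ we must have $q_w=p_{k+1}$. Thus the unique shortest word of $\partial T_J$ is the largest of the $2^{k+1}$ words of $p_{k+1}$.

Take $d=e$, and suppose that an algorithm makes fewer than $2^{k+1}-1$ comparisons. Then some word $v$ of $p_{k+1}$, other than the largest, is never the smaller word in a comparison. Making $v$ the largest word of its length changes none of the answers, but changes $\partial T_J$. This proves the first assertion.

For the second, encode Boolean formulas by positive words in a standard prefix-free way. Call a word \emph{satisfying} if it is the code of a formula followed by a positive word spelling a satisfying assignment. Order $F$ by length, then by placing satisfying words last, and then lexicographically. Comparisons take polynomial time. If $d$ encodes a formula in $k+1$ variables, this formula is satisfiable if and only if the shortest word of $\partial T_J$ is satisfying.

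(3) Take $d=e$ and $h=x^{-k}$. Let $J$ be generated by $G$ and the elements $g_j=p_kx^jy(x+y)$ for $1\leq j\leq k$. Replacing $p_k$ by $a_k$ shows that $J$ is generated on $O(k)$ words. Lemma \ref{lem:private} applies to the $a_i-p_i$ together with the $g_j$, and all $2^{k+1}$ words of each $g_j$ are private.

Choose any $v_j\in\supp(g_j)$ for each $j$. Let $X$ be the set of prefixes of words of the $g_j$, with $v_1,\dots,v_k$ removed. It is prefix-closed. An element of $J\cap\Sp(X)$ is a $K$-linear combination of the generators, by the lemma, and it vanishes because each generator has a private word outside $X$. So $X$ extends to a Schreier transversal, which contains all the words of $g_j$ except $v_j$. This gives $2^{k(k+1)}$ distinct transversals.
\end{proof}

\subsection{One Ideal for All Orders}

\begin{proof}[Proof of Theorem \ref{thm:lower}(4)]
\emph{The ideal.} Let $m=k+3$. Choose distinct $\theta_1,\dots,\theta_m\in K$ and distinct positive words $w_1,\dots,w_m$ of length $\lceil\log_2m\rceil$. For $0\leq i\leq k+1$, put
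\[
\mathbf a_{ij}=(1,\theta_j,\dots,\theta_j^{\,i})\in K^{i+1}.
\]
For fixed $i$, any $i+1$ of these vectors are linearly independent.

Build a labeled graph $\Gamma$ as follows. Start with vertices $v_0,\dots,v_{k+1}$, and join each $v_i$ to $v_{i+1}$ by $m$ paths labeled $w_1^2,\dots,w_m^2$. Identify the common initial segments of their first halves, and the common terminal segments of their second halves. The midpoints stay distinct. No vertex has two outgoing, or two incoming, edges with the same label.

The half-paths at $v_i$ form a tree, which we call \emph{region $i$}. Consecutive regions meet in midpoints. \emph{Strand $j$} is the path from $v_0$ labeled $w_j^{2k+2}$. Let $P$ be the set of prefixes of these $m$ words, so that $|P|=O(k^2\log k)$.

In region $i$, assign the vector $\mathbf a_{ij}$ to each word of $P$ that follows strand $j$ and ends in that region. This is consistent: a word follows several strands only if it ends in region $0$, where all the vectors are equal. Let $R\subseteq\Sp(P)$ be spanned by those linear combinations of words ending at a common vertex for which the same combination of vectors is zero. Only one word ends at each midpoint, so midpoints contribute nothing. Moving along an edge of a region preserves the assigned vectors, so $R$ is folded. Let $I=R\A$. By Lemma \ref{lem:fold}, $I\cap\Sp(P)=R$, and in particular $I\neq\A$.

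\emph{The space $W$.} Fix any prefix order, and let $W=\phi_I(\Sp(P))$ as before. The ideal $I$ is spanned by elements each supported on one right coset of $\pi_1(\Gamma,v_0)$, so $\phi_I$ preserves the span of each coset. The Schreier graph is $\Gamma$ with trees attached, so a word whose coset is a vertex of $\Gamma$ labels a path inside $\Gamma$. Hence $W=\bigoplus_{v\in\Gamma}W_v$, where the words of $W_v$ label paths from $v_0$ to $v$.

For $v$ in region $i$, the assigned vectors define an injective linear map $\mu_i:W_v\to K^{i+1}$, which is bijective for $v=v_i$. If an edge of region $i$ leads from $v$ to $v'$ and reads the letter $c$, then
\begin{equation}\label{eq:transport}
\mu_i(pc)=\mu_i(p)\qquad\text{whenever }p\in W_v\text{ and }pc\in W_{v'}.
\end{equation}
Indeed, by symmetry we may assume that $v$ is the endpoint farther from $v_i$, so that every strand through $v$ uses this edge. Write $p=\phi_I(g)$, where $g$ is a combination of words of $P$ ending at $v$. Then $gc$ is supported on $P$, has the same vector as $g$, and satisfies $\phi_I(gc)=pc$.

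\emph{Doubling.} Let $i<k$, and let $u$ be a word occurring in $W_{v_i}$. Say that a word \emph{descends from $u$} if $u$ is its longest prefix ending at $v_i$. We claim that at least two words occurring in $W_{v_{i+1}}$ descend from $u$.

Let $L_i\subseteq K^{i+1}$ be the hyperplane $\mu_i(\{g\in W_{v_i}:[u]g=0\})$, and let $J=\{j:\mathbf a_{ij}\in L_i\}$. Then $|J|\leq i$. For $t>i$, let $L_t$ be the span of $\{\mathbf a_{tj}:j\in J\}$. For all $t\geq i$, we have $\mathbf a_{tj}\in L_t$ if and only if $j\in J$.

Let $v$ be a vertex in the part of $\Gamma$ from $v_i$ to $v_{k+1}$, lying in region $t$. Call $g\in W_v$ \emph{confined} if $\mu_t(g)\in L_t$. By the last equivalence, both regions containing a midpoint give the same condition there.

If no word of $g\in W_v$ descends from $u$, then $g$ is confined. For $v=v_i$ this is the definition of $L_i$. For other $v$ we use induction on the length of $g$. We have $g=\sum_c(D_cg)c$, and each summand lies in $W_v$. Each nonzero $D_cg$ is shorter than $g$, lies in $W_{v'}$ for a neighbor $v'$ of $v$, and has no word descending from $u$. It is therefore confined, and \eqref{eq:transport} shows that $g$ is confined.

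The confined elements of $W_{v_{i+1}}$ form a space of dimension $|J|\leq i$, whereas $\dim W_{v_{i+1}}=i+2$. So the vanishing of at most one coefficient cannot force an element to be confined. This proves the claim. Since $W_{v_0}=K$, at least $2^k$ words occur in $W_{v_k}$.

\emph{Conclusion.} The $k+3$ vectors $\mathbf a_{k+1,j}\in K^{k+2}$ satisfy a linear relation whose coefficients $\gamma_j$ are all nonzero. Thus $\sum_j\gamma_jw_j^{2k+2}\in I$. Applying the maps $D_c$ along the letters of $w_j^2$, from last to first, leaves $\gamma_jw_j^{2k}$. So $w_j^{2k}$ lies in every linear subtree containing $I$. The elements $\phi_I(w_j^{2k})$ span $W_{v_k}$. By Lemma \ref{lem:forced}, the words occurring in $B_I$ have at least $2^k$ distinct prefixes, and hence total length at least $2^k-1$.
\end{proof}

\subsection{Rational Coefficients}

\begin{rem}\label{rem:rationals}
Over $\mathbb Q$, polynomially many field operations may produce exponentially long numbers. Let EquSLP be the problem of deciding whether a $\{+,-,\times\}$-circuit with input $1$ evaluates to zero. It is polynomial-time equivalent to identity testing for arithmetic circuits \cite{ABKM}. For $r\geq2$, membership in finitely generated ideals of $\mathbb Q[F]$ is decidable in deterministic polynomial time if and only if EquSLP is.

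For one direction, run Lemma \ref{lem:fold} with numerators and denominators stored as circuits. For the other, write each gate as a difference of two positive integers. This reduces EquSLP to testing the equality of two gates of a $\{+,\times\}$-circuit, with values $n_1=1,n_2,n_3,\ldots$, all positive. Let $t_i=x^iyx^{-i}$. Generate $I$ by $t_1-1$, by $t_l-t_i-t_j$ for each gate $n_l=n_i+n_j$, and by $t_l-t_it_j$ for each gate $n_l=n_in_j$. By induction, $I=\sum_i(t_i-n_i)\A$. This ideal is proper: the $t_i$ freely generate a subgroup $H$, the assignment $t_i\mapsto n_i$ is a character of $H$, and $\A/I$ is the induced module. Hence $t_i-t_j\in I$ if and only if $n_i=n_j$.
\end{rem}

\end{document}
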